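\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bbm,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cS}{\mathscr{S}}
\newcommand{\uS}{\underline{\mathscr{S}}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title[Small quotients of Soergel bimodules: a short proof]
{A short classification of simple transitive $2$-representations
of small quotients of Soergel bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
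We give a short proof of the theorem of Kildetoft, Mackaay, Mazorchuk and Zimmermann on
simple transitive $2$-representations of small quotients of Soergel bimodules. All Coxeter
types of rank higher than two are treated at once, using a single edge of the Coxeter
diagram. The additional $2$-representations in even dihedral types are obtained by keeping
those morphisms of a cell $2$-representation which are fixed by an involution.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

Simple transitive $2$-representations were introduced in \cite{MM5} to play the role of
simple modules for finitary $2$-categories. The basic examples are the cell
$2$-representations of \cite{MM1,MM2}, and one would like to know when there are others.
For Soergel bimodules there are none in type $A$, see \cite{MM5}, or in type $B_2$, see
\cite{Zi}, while \cite{MaMa} found one for a subquotient in type $B_2$. Kildetoft, Mackaay,
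Mazorchuk and Zimmermann then studied the {\em small quotient}, which retains only the
identity and the two-sided cell of the simple reflections. This paper gives a simpler proof
of their main result, \cite[Theorem~1]{KMMZ}.

\begin{theorem}\label{main}
Let $(W,S)$ be a finite irreducible Coxeter system and $\uS$ the small quotient of its
$2$-category of Soergel bimodules.
\begin{enumerate}[$($i$)$]
\item\label{main.1} Suppose that $|S|>2$, or that $W$ has type $I_2(n)$ with $n=4$ or with
$n>1$ odd. Then, up to equivalence, the only simple transitive $2$-representations of $\uS$
are the cell $2$-representations.
\item\label{main.2} Suppose that $W$ has type $I_2(n)$ with $n>4$ even. Then $\uS$ has two
inequivalent simple transitive $2$-representations $\bD_s$ and $\bD_t$, defined in
Subsection~\ref{s6.3}, neither of which is equivalent to a cell $2$-representation. If
$n\neq 12,18,30$, they and the cell $2$-representations form a complete list, up to
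equivalence.
\end{enumerate}
\end{theorem}

The proof in \cite{KMMZ} goes type by type. It uses the theory of positively based algebras
from \cite{KM}, the factorization of Fibonacci polynomials and a classification of integral
matrices. For \eqref{main.2}, it adapts from \cite{MaMa} a construction in several stages
which makes an autoequivalence into a strict involution.

Later papers prove more, with heavier tools. Mackaay and Tubbenhauer \cite{MT} settle all
dihedral types in the graded setting, including $n=12,18,30$, by verifying the relations of
Elias' presentation \cite{El} on zigzag algebras. This is related to quantum
$\mathfrak{sl}_2$ in \cite{MMMT}. In \cite{MMMTZ}, see also the survey \cite{Mi}, the problem
for an arbitrary two-sided cell is reduced to classifying module categories over a fusion
category. That reduction needs coalgebra $1$-morphisms, a double centralizer theorem and
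Lusztig's asymptotic categories.

We use none of these tools. Besides the basic definitions and the standard facts on Soergel
bimodules in Section~\ref{s3}, we need only the Perron--Frobenius theorem, the list of finite
Coxeter diagrams and the list of graphs of spectral radius less than $2$. The savings come
from three arguments.
\begin{itemize}
\item Simple reflections send simple modules to projective ones. We prove this by minimizing
the ratio between the size of the projective cover of a module and the size of the module
(Proposition~\ref{proj}).
\item One simple module $L$ satisfying $\Hom(\theta_wL,L)=0$, for all $w\neq e,s$, forces a
$2$-representation to be a cell $2$-representation. Such an $L$ can be found by looking at
one edge of the Coxeter diagram (Proposition~\ref{cell}). No computation in rank higher than
two is needed.
\item In even dihedral types, the symmetry of a cell $2$-representation fixes a simple module
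$K$. On morphisms between the modules $\rG K$ it induces an involution, with nothing to
strictify. The fixed morphisms form $\bD_s$, and uniqueness comes down to a $2\times2$ matrix
(Propositions~\ref{exist} and \ref{unique}).
\end{itemize}

Several ideas are inherited, although we prove them in the form needed. The overall plan and
the conclusions of Section~\ref{s4} are those of \cite{KMMZ}, which builds on \cite{Zi}.
Proving projectivity by showing that a presentation generates a proper ideal goes back to
\cite[Lemma~12]{MM5} and \cite[Theorem~2]{KMMZ}. Comparison with a cell $2$-representation by
evaluation at a simple module comes from \cite{MM1,MM5}, and the symmetry $\Psi$ of
Section~\ref{s6} from \cite{MaMa,KMMZ}. The passage from Chebyshev polynomials to Dynkin
diagrams is classical, see \cite{GHJ,EK} and, in this setting, \cite{MT}. So is the principle
that type $D$ is an orbifold of type $A$, see for instance \cite{KO}.

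Sections~\ref{s2} and \ref{s3} recall $2$-representations and Soergel bimodules.
Section~\ref{s4} attaches Dynkin diagrams to a simple transitive $2$-representation. The two
parts of Theorem~\ref{main} are proved in Sections~\ref{s5} and \ref{s6}.

{\bf Convention.} As in \cite{KMMZ}, we work over the coinvariant algebra and assume no
grading on $2$-representations.

\section{$2$-categories and $2$-representations}\label{s2}

\subsection{Notation and conventions}\label{s2.1}

Everything is linear over $\mathbb{C}$. Our $2$-categories have one object, so they are strict
monoidal categories, and $\one$ denotes the identity $1$-morphism. We write $[X:L]$ for the
multiplicity of a simple module $L$ in $X$, and $P(X)$ for the projective cover of $X$. The
notions below are taken from \cite{MM1,MM2,MM5}.

\subsection{$2$-representations}\label{s2.2}

A (finitary) {\em $2$-representation} is a strict action on a category $\bM$ which is
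equivalent to $A$-proj, for a finite dimensional algebra $A$. By an {\em ideal} of $\bM$ we
mean an ideal stable under the action. A non-zero $\bM$ is {\em simple transitive} if it has
no non-zero proper ideal. It is then {\em transitive}: given $X\neq0$, every object is a
summand of some $\rG X$. This is seen from the ideal generated by $\mathrm{id}_X$.

The action extends to the abelianization $\overline{\bM}\simeq A\text{-mod}$. We call the
objects of $\overline{\bM}$ {\em modules} and identify $\bM$ with the projective modules.

A {\em morphism} of $2$-representations is a functor $\Phi$ with coherent isomorphisms
$\Phi(\rG X)\cong\rG\Phi X$, natural in $\rG$ and $X$. We suppress these from the notation. An
{\em isomorphism} between morphisms is a natural isomorphism $\gamma$ with
$\gamma_{\rG X}=\rG\gamma_X$. Morphisms extend to right exact morphisms of abelianizations, and
isomorphisms between them extend too. An {\em equivalence} is a morphism which is an
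equivalence of categories.

\subsection{Adjunction}\label{s2.3}

All our $2$-categories are fiat, so every $1$-morphism $\rH$ has a biadjoint $\rH^\star$ and
acts on $\overline{\bM}$ by an exact functor. If $\mathrm{ev}:\rH^\star\rH\to\one$ is the
counit, then $f\mapsto\mathrm{ev}\circ\rH^\star f$ gives bijections
\begin{equation}\label{adj}
\Hom(\rG,\rH)\cong\Hom(\rH^\star\rG,\one),\qquad
\Hom(\rG X,\rH Y)\cong\Hom(\rH^\star\rG X,Y).
\end{equation}
They commute with evaluating $2$-morphisms at a module and with morphisms of
$2$-representations.

\section{Soergel bimodules}\label{s3}

\subsection{Soergel bimodules for finite Coxeter groups}\label{s3.1}

Fix a finite irreducible Coxeter system $(W,S)$ with $|S|\geq2$. Let $R$ be the coinvariant
algebra of its complexified geometric representation. Soergel bimodules are the summands of
direct sums of tensor products of the bimodules $B_s=R\otimes_{R^s}R$, for $s\in S$. The
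functors of tensoring with them form a fiat $2$-category $\cS$. We use the following facts.

\begin{enumerate}[(S1)]
\item The indecomposable Soergel bimodules $B_w$, and the corresponding $1$-morphisms
$\theta_w$, are indexed by $w\in W$. We have $\theta_e=\one$, each $\theta_s$ is self-adjoint,
and $\theta_w$ is a summand of $\theta_{s_1}\cdots\theta_{s_l}$ if $w=s_1\cdots s_l$ is
reduced. The split Grothendieck ring is $\mathbb{Z}[W]$, and the classes $[\theta_w]$ form the
Kazhdan--Lusztig basis. See \cite{So,EW}.
\item Let $s\neq t$ in $S$, and let $m=m_{st}$ be the order of $st$. For $w\in\langle s,t\rangle$
we have $[\theta_w]=\sum_{x\leq w}x$, see \cite[Section~4]{So}. Write $w_j=\cdots sts$ for the
alternating word of length $j$ ending in $s$. It follows that
\begin{equation}\label{mult}
\theta_t\theta_{w_1}\cong\theta_{w_2},\qquad
\theta_r\theta_{w_j}\cong\theta_{w_{j+1}}\oplus\theta_{w_{j-1}}\quad(1<j<m),
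\end{equation}
where $r$ is the leftmost letter of $w_{j+1}$.
\item If $|S|=2$, then $B_w$ is the algebra of regular functions on the union of the graphs of
all $x\leq w$, reduced modulo the $W$-invariants of positive degree, see
\cite[Section~4]{So}. In particular, the bimodule $B_w$ is generated by $1$ and, for $x\leq w$,
there is a bimodule map $B_w\to B_x$ with $1\mapsto1$.
\end{enumerate}

\subsection{Two $2$-morphisms}\label{s3.2}

Let $\alpha\in R=\End(\one)$ be the root of $s\in S$. It is nilpotent. Define
$\varepsilon:\theta_s\to\one$ by $a\otimes b\mapsto ab$ and $\eta:\one\to\theta_s$ by
$1\mapsto\alpha\otimes1+1\otimes\alpha$. For any module $X$, these formulas give
\begin{equation}\label{dots}
\eta_X\circ\varepsilon_X=\alpha_{\theta_sX}+\theta_s(\alpha_X).
\end{equation}
Decompose the middle factor of $R\otimes_{R^s}R\otimes_{R^s}R$ as $R^s\oplus R^s\alpha$. This
shows that $\theta_s\theta_s\cong\theta_s\oplus\theta_s$. The inclusion of the first summand is
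a right inverse of $\theta_s\varepsilon$, and the projection onto the second is a left inverse
of $\theta_s\eta$.

\subsection{The small quotient and its cell $2$-representations}\label{s3.3}

Let $\mathcal{J}$ be the set of all $w\neq e$ having a unique reduced expression, and
$\mathcal{L}_s$ the subset for which this expression ends in $s$. By \cite[3.8]{Lu},
$\mathcal{J}$ is a two-sided cell and the $\mathcal{L}_s$ are its left cells. Thus, for
$x,y\in\mathcal{L}_s$, the $1$-morphism $\theta_y$ is a summand of some $\rG\theta_x$.

The {\em small quotient} $\uS$ is the quotient of $\cS$ by the largest $2$-ideal containing no
$\mathrm{id}_{\theta_w}$ with $w\in\mathcal{J}$. In $\uS$ we have $\theta_w=0$ exactly when
$w\notin\mathcal{J}\cup\{e\}$. In particular, $\theta_{w_m}=0$ in the notation of (S2).

The category $\bN_s=\mathrm{add}\{\theta_w:w\in\mathcal{L}_s\}$ is a $2$-representation of
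$\uS$ under left multiplication, since every summand $\theta_w$ of $\rG\theta_s$ satisfies
$ws<w$. Let $\bN_e$ be $\uS$ acting on itself. Each of these has a unique maximal ideal, and
the quotients $\bC_s$ and $\bC_e$ are the {\em cell $2$-representations}, see
\cite[Subsection~6.5]{MM2}.

Let $\bM$ be simple transitive. If one $\theta_w$ with $w\in\mathcal{J}$ annihilates $\bM$, then
all of them do. In that case every ideal of the underlying category is stable, so this category
is equivalent to $\mathbb{C}$-mod. Evaluation at its simple object makes $\bM$ a quotient of
$\bN_e$, whence $\bM\simeq\bC_e$. Otherwise we say that $\bM$ has {\em apex $\mathcal{J}$}.

\section{Generalities on simple transitive $2$-representations of $\uS$}\label{s4}

From now on, $\bM$ is a simple transitive $2$-representation of $\uS$ with apex $\mathcal{J}$.
Let $L_i$ be its simple modules and $P_i=P(L_i)$. Put $\rF=\bigoplus_{s\in S}\theta_s$. Every
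indecomposable $1$-morphism is a summand of $\rF^l$, for some $l\geq0$.

\subsection{Colours of simple modules}\label{s4.1}

\begin{lemma}\label{colour}
For each simple module $L$ there is exactly one $s\in S$ with $\theta_sL\neq0$, called the
{\em colour} of $L$. Both the top and the socle of $\theta_sL$ are isomorphic to $L$. Moreover,
$[\theta_sL:L]=2$ and no other composition factor has colour $s$.
\end{lemma}

\begin{proof}
Suppose that $\theta_sL\neq0$. Then $\eta_L$ and $\varepsilon_L$ are non-zero, because they are
non-zero after applying $\theta_s$. Being nilpotent, $\alpha$ vanishes on simple modules and
therefore maps every module into its radical. By \eqref{dots}, it follows that
$\eta_L(L)\subseteq\rad\theta_sL$. So $L$ occurs both in the top and in the radical of
$\theta_sL$. When we apply $\theta_s$, these two factors already account for the length of
$\theta_s\theta_sL\cong\theta_sL\oplus\theta_sL$. Hence $\theta_s$ kills every remaining
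composition factor $L'$, and $\Hom(\theta_sL,L')\cong\Hom(L,\theta_sL')=0$. Thus the top of
$\theta_sL$ is $L$. This applies to every simple module not killed by $\theta_s$, so
$\Hom(L',\theta_sL)\cong\Hom(\theta_sL',L)$, for simple $L'$, shows that the socle is $L$ as
well.

We also obtain $[\theta_sX:L]=2[X:L]$ for simple, and hence for all, modules $X$. As
$[\theta_s]=1+s$, the functional $[-:L]$ on the Grothendieck group of $\overline{\bM}$ is
$s$-invariant. If $\theta_tL\neq0$ for some $t\neq s$, it is $\langle s,t\rangle$-invariant.
Then (S2) gives $[\theta_{w_m}L:L]=2m$, contradicting $\theta_{w_m}=0$.

Finally, by transitivity, $P(L)$ is a summand of some $\theta_sX$. For this $s$ we have
$\Hom(X,\theta_sL)\cong\Hom(\theta_sX,L)\neq0$.
\end{proof}

\subsection{Simple reflections produce projective modules}\label{s4.2}

\begin{proposition}\label{proj}
If $L$ is simple of colour $s$, then $\theta_sL\cong P(L)$.
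\end{proposition}

\begin{proof}
We have $[\rF^lL_i:L_j]=\dim\Hom(\rF^lP_j,L_i)$, so the matrix $([\rF L_i:L_j])$ is irreducible
by transitivity. Its Perron--Frobenius eigenvector and eigenvalue $\lambda$ give a function $d$
on modules which is additive on short exact sequences, is positive on non-zero modules and
satisfies $d(\rF Y)=\lambda d(Y)$.

The modules $\theta_wL$, for $w\in\mathcal{L}_s$, are non-zero, since $\theta_sL$ is a summand of
some $\rG\theta_wL$. Choose $X$ among them so that $\rho=d(P(X))/d(X)$ is minimal. Each
$\rF^lX$ is a direct sum of such modules, and therefore
\begin{displaymath}
d(P(\rF^lX))\geq\rho\, d(\rF^lX)=\lambda^l d(P(X))=d(\rF^lP(X)).
\end{displaymath}
Hence the surjection $\rF^lP(X)\to\rF^lX$ is a projective cover, for every $l\geq0$.

Let $f:Q\to P(X)$ be a projective presentation of $X$. We have just shown that every $\rF^lf$
has its image in the radical. The same then holds for all morphisms in the ideal of $\bM$
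generated by $f$. This ideal is therefore proper, so $f=0$ and $X$ is projective. Being a
summand of some $\rG X$, the module $\theta_sL$ is projective too, and its top is $L$.
\end{proof}

Extensions of projective modules split. Hence, for every module $X$, exactness gives
\begin{equation}\label{action}
\theta_sX\cong\bigoplus_{i\text{ of colour }s}P_i^{\oplus[X:L_i]},\qquad
\rF X\cong\bigoplus_{i}P_i^{\oplus[X:L_i]}.
\end{equation}
Further, $P_i$ embeds into the injective hull of $L_i$ by Lemma~\ref{colour}. Therefore
$[P_i:L_j]=\dim\Hom(P_j,P_i)\leq[P_j:L_i]$. Exchanging $i$ and $j$, we get
\begin{equation}\label{sym}
[P_i:L_j]=[P_j:L_i].
\end{equation}

\subsection{Dynkin diagrams}\label{s4.3}

Let $s,t\in S$ with $m=m_{st}\geq3$. Define a graph $\Gamma_{st}$ whose vertices are the $i$ of
colour $s$ or $t$, with $[P_i:L_j]$ edges between distinct vertices $i$ and $j$. This is well
defined by \eqref{sym}. The graph is non-empty, and adjacent vertices have different colours.
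Let $N$ be its adjacency matrix. By \eqref{action}, for $i$ of colour $s$ we have
\begin{equation}\label{graph}
\theta_sP_i\cong P_i\oplus P_i,\qquad\theta_tP_i\cong\bigoplus_jP_j^{\oplus N_{ij}},
\end{equation}
and likewise with $s$ and $t$ exchanged. Define polynomials by $p_0=0$, $p_1=1$ and
$p_{j+1}=xp_j-p_{j-1}$. For $i$ of colour $s$, formulas \eqref{mult} and \eqref{graph} give, in
the split Grothendieck group of $\bM$,
\begin{equation}\label{cheb}
[\theta_{w_j}L_i]=p_j(N)[P_i]\qquad(1\leq j\leq m).
\end{equation}

We use the following classical result, see \cite{Sm} and \cite[Section~1.4]{GHJ}. A finite
connected bipartite graph, with multiple edges allowed, whose spectral radius is less than $2$
is a Dynkin diagram $A_l$, $D_l$ $(l\geq4)$, $E_6$, $E_7$ or $E_8$. Its spectral radius is
$2\cos(\pi/h)$, where the Coxeter number $h$ is $l+1$, $2l-2$, $12$, $18$ or $30$, respectively.

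\begin{proposition}\label{ade}
Every connected component of $\Gamma_{st}$ is a Dynkin diagram of type $A$, $D$ or $E$ with
Coxeter number $m$.
\end{proposition}

\begin{proof}
Restrict $N$ to the component, and let $\mu$ be its spectral radius. By \eqref{cheb} and its
analogue for $t$, the matrix $p_j(N)$ is non-negative and non-zero for $0<j<m$, while
$p_m(N)=0$. Applying these matrices to a positive eigenvector, we see that $m$ is the least
$j>0$ with $p_j(\mu)=0$. Since $p_j(x)\geq j$ for $x\geq2$, we have $\mu<2$. So the component is a
Dynkin diagram and $\mu=2\cos(\pi/h)$. Now $p_j(\mu)=\sin(j\pi/h)/\sin(\pi/h)$ gives $h=m$.
\end{proof}

\section{Rank higher than two, and Coxeter type $I_2(n)$ with $n$ odd or $n=4$}\label{s5}

\subsection{Recognizing cell $2$-representations}\label{s5.1}

The Coxeter diagram of a finite irreducible $W$ is a tree with at most one label greater than
$3$. Fix an edge $\{s,t\}$ whose label $m$ is maximal.

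\begin{proposition}\label{cell}
Suppose that some component of $\Gamma_{st}$ has type $A$. Let $L$ be the simple module at one
of its ends, say of colour $s$. Then $\rG\mapsto\rG L$ is a full functor $\bN_s\to\bM$ and
induces an equivalence $\bC_s\simeq\bM$.
\end{proposition}

\begin{proof}
Number the component $1,\dots,m-1$ along the path, with $L=L_1$. Then \eqref{cheb} reads
\begin{equation}\label{typeA}
\theta_{w_j}L_1\cong P_j\qquad(0<j<m).
\end{equation}

We claim that $\Hom(\theta_wL,L)=0$ for $w\in\mathcal{J}\setminus\{s\}$. Suppose that this space
is non-zero, and let $w=s_1\cdots s_l$ be reduced. Then
$\Hom(\theta_{s_1}\cdots\theta_{s_l}L,L)\neq0$, so $s_l=s$ and, by adjunction, $s_1=s$. As no
braid relation applies to the word $s_1\cdots s_l$, it is a closed walk in the Coxeter diagram
which never turns back along an edge labelled $3$. Such a walk cannot leave $\{s,t\}$, since it
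would have to turn back at its farthest vertex from this edge. Hence $w=w_j$ with $j>1$, which
contradicts \eqref{typeA}.

It follows that evaluation $\Hom(\theta_w,\one)\to\Hom(\theta_wL,L)$ is surjective for every $w$.
Indeed, in the remaining cases $w=e$ and $w=s$, the target is spanned by $\mathrm{id}_L$ and by
$\varepsilon_L$, respectively. By \eqref{adj} and additivity, $\rG\mapsto\rG L$ is full.

This functor is a morphism of $2$-representations, and it maps $\bN_s$ into $\bM$ by
Proposition~\ref{proj}. Being full, it sends indecomposable objects to indecomposable objects or
to zero. By transitivity, it is therefore dense. So $\bM$ is equivalent to the quotient of
$\bN_s$ by an ideal, which is maximal because $\bM$ is simple transitive.
\end{proof}

\subsection{Proof of Theorem~\ref{main}\eqref{main.1}}\label{s5.2}

If $|S|>2$, then $m\in\{3,4,5\}$. Thus, in all the cases considered, $m$ is odd or equal to $4$.
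The only Dynkin diagram in the list above with such a Coxeter number is $A_{m-1}$. The claim
follows from Subsection~\ref{s3.3} and Propositions~\ref{ade} and \ref{cell}.\qed

\section{Coxeter type $I_2(n)$ with $n>4$ even}\label{s6}

\subsection{Setup}\label{s6.1}

Let $S=\{s,t\}$ and $m=n=2k$, where $k\geq3$. By \eqref{graph} and transitivity, $\Gamma_{st}$ is
connected. We call it the {\em graph of $\bM$}. As a coloured graph, it depends only on the
equivalence class of $\bM$.

Put $\bC=\bC_s$. Its indecomposable objects are $Q_j=\theta_{w_j}$, for $0<j<n$. Let $K_j$ be
the top of $Q_j$. By \eqref{mult} and \eqref{graph}, the graph of $\bC$ is the path
$1,\dots,n-1$, with both ends of colour $s$. So Proposition~\ref{cell} applies to $K_1$ and to
$K_{n-1}$.

\subsection{Morphisms from the cell $2$-representation}\label{s6.2}

\begin{lemma}\label{univ}
Let $L$ be a simple module of colour $s$ in $\overline{\bM}$. Up to isomorphism, there is a
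unique right exact morphism $\Phi:\overline{\bC}\to\overline{\bM}$ with $\Phi K_1\cong L$. It
satisfies $\Phi Q_j\cong\theta_{w_j}L$, and $[\Phi K_j:L_i]$ is the multiplicity of $P_i$ as a
summand of $\theta_{w_j}L$.
\end{lemma}

\begin{proof}
We first show that a $2$-morphism $\beta$ vanishes at $L$ if and only if it vanishes at $K_1$.
By \eqref{adj}, we may assume that $\beta:\theta_w\to\one$. By (S3), it comes from a bimodule map
determined by $c=\beta(1)\in R$. If $w\neq e,s$, then $t\leq w$, so $\beta$ factors through
$\theta_t$ and vanishes at both modules. If $w=e$ or $w=s$, then $\beta=c$ or
$\beta=c\circ\varepsilon$. At either module, this vanishes exactly when $c$ has zero constant
term.

By Proposition~\ref{cell}, the $2$-morphisms in $\bN_s$ which vanish at $K_1$ form its maximal
ideal. So $\rG\mapsto\rG L$ descends to a morphism $\bC\to\bM$. Let $\Phi$ be its right exact
extension. Then $\rF\Phi K_j\cong\Phi Q_j\cong\theta_{w_j}L$, and \eqref{action} gives the
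multiplicities $[\Phi K_j:L_i]$. In particular, $\Phi K_1\cong L$.

Let $\Phi'$ be another right exact morphism and $u:\Phi K_1\to\Phi'K_1$ an isomorphism. For
$\rG\in\bN_s$, consider the isomorphisms $\rG u:\Phi(\rG K_1)\to\Phi'(\rG K_1)$. They are
compatible with the action and natural with respect to the maps $\beta_{K_1}$. By
Proposition~\ref{cell}, the $\rG K_1$ exhaust the projective modules, up to isomorphism, and the
$\beta_{K_1}$ exhaust the maps between them. Right exactness now gives $\Phi\cong\Phi'$.
\end{proof}

Taking $\bM=\bC$ and $L=K_{n-1}$, and using \eqref{typeA}, we obtain a morphism
$\Psi:\overline{\bC}\to\overline{\bC}$ with
\begin{displaymath}
\Psi Q_j\cong Q_{n-j},\qquad\Psi K_j\cong K_{n-j},\qquad\Psi^2\cong\mathrm{Id}.
\end{displaymath}
The last isomorphism holds by the uniqueness statement of the lemma.

\subsection{The additional $2$-representations}\label{s6.3}

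Put $K=K_k$. Let $r$ be its colour and $r'$ the other element of $S$. Choose an isomorphism
$\phi:\Psi K\to K$. For $\rG,\rH\in\bN_r$ and $f:\rG K\to\rH K$, set
\begin{displaymath}
\sigma(f)=\rH\phi\circ\Psi f\circ(\rG\phi)^{-1}:\rG K\to\rH K.
\end{displaymath}
The operation $\sigma$ is linear, respects composition and commutes with the action of
$1$-morphisms. It fixes $\beta_K$, for every $2$-morphism $\beta$.

Moreover, $\sigma$ is an involution. Indeed, we have
$\sigma^2(f)=\rH\psi\circ\Psi^2f\circ(\rG\psi)^{-1}$, where $\psi=\phi\circ\Psi\phi$. By Schur's
lemma, $\psi$ is a scalar multiple of $\gamma_K$, where $\gamma:\Psi^2\to\mathrm{Id}$ is an
isomorphism. The scalar cancels, and $\sigma^2(f)=f$ by naturality of $\gamma$.

Consider the category whose objects are those of $\bN_r$ and whose morphisms from $\rG$ to $\rH$
are the elements of
\begin{displaymath}
\Hom(\rG K,\rH K)^\sigma=\{f:\sigma(f)=f\}.
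\end{displaymath}
It carries a strict action of $\uS$ by left multiplication. Define $\bD_s$ to be its idempotent
completion. This category is finitary, since its morphism spaces are finite dimensional and each
indecomposable object is a summand of some $\theta_w$. Define $\bD_t$ in the same way from
$\bC_t$.

\begin{proposition}\label{exist}
The $2$-representation $\bD_s$ is simple transitive with apex $\mathcal{J}$. Its graph has type
$D_{k+1}$, and the branch vertex has colour $r'$.
\end{proposition}

\begin{proof}
A non-zero ideal contains a non-zero fixed map $f:\rG K\to\rH K$. The map
$f':\rH^\star\rG K\to K$ corresponding to $f$ under \eqref{adj} is non-zero, hence surjective.
Therefore
\begin{displaymath}
\theta_rf'=(\theta_r\mathrm{ev})_K\circ\theta_r\rH^\star f
\end{displaymath}
is a surjection onto the projective module $\theta_rK$, and it belongs to the ideal. If $g$ is a
right inverse, then $\frac12(g+\sigma(g))$ is a fixed right inverse. So the ideal contains the
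identity of the object $\theta_r$, which generates $\bD_s$. Thus $\bD_s$ is simple transitive.
Its apex is $\mathcal{J}$ because $\theta_r\theta_rK\neq0$.

Each object $X$ of $\bD_s$ has an underlying projective module $|X|$, a summand of some $\rG K$.
The involution $\sigma$ acts on $E=\End(|X|)$, and $\End(X)=E^\sigma$. Suppose that no $Q_j$
occurs twice as a summand of $|X|$. Then $E/\rad E$ is a product of copies of $\mathbb{C}$, one
for each summand $Q_j$, which $\sigma$ permutes by $j\mapsto n-j$. The map
$E^\sigma\to(E/\rad E)^\sigma$ is surjective with nilpotent kernel. Hence the indecomposable
summands of $X$ correspond to the orbits of this permutation.

In particular, any $X$ with $|X|\cong Q_k$ is indecomposable. So is $\theta_{r'}X$, which lies
over $Q_{k-1}\oplus Q_{k+1}$. By \eqref{graph}, such an $X$ is a leaf of the graph, of colour
$r$. The object $\theta_r$ is one such leaf, and its neighbour is $Y=\theta_{r'r}$. We have
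\begin{displaymath}
\theta_rY\cong\theta_r\oplus\theta_{rr'r},\qquad
|\theta_{rr'r}|\cong Q_{k-2}\oplus Q_k\oplus Q_{k+2}.
\end{displaymath}
So $\theta_rY$ has three indecomposable summands, two of which lie over $Q_k$. The graph is a
Dynkin diagram with Coxeter number $2k$ by Proposition~\ref{ade}, and $Y$ is a branch vertex of
colour $r'$ adjacent to two leaves. This forces type $D_{k+1}$.
\end{proof}

\subsection{Uniqueness in type $D$}\label{s6.4}

\begin{proposition}\label{unique}
If the graph of $\bM$ has type $D_{k+1}$, then $\bM\simeq\bD_s$ or $\bM\simeq\bD_t$.
\end{proposition}

\begin{proof}
Write the graph as a path $1,\dots,k-1$ with two further vertices $+$ and $-$ attached to $k-1$.
By symmetry, assume that the vertex $1$ has colour $s$. Then \eqref{cheb} reads
\begin{equation}\label{typeD}
\theta_{w_j}L_1\cong\theta_{w_{n-j}}L_1\cong P_j\quad(0<j<k),\qquad
\theta_{w_k}L_1\cong P_+\oplus P_-.
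\end{equation}
Let $\Phi$ be given by Lemma~\ref{univ} for $L=L_1$. The composition factors of $\Phi K$ are
$L_+$ and $L_-$. As $[P_+:L_-]=[P_-:L_+]=0$, we may identify $\Phi K$ with $L_+\oplus L_-$. For
$\rG,\rH\in\bN_r$ and $f:\rG K\to\rH K$, we write $\Phi f$ as a $2\times2$ matrix with entries
$f_{ab}:\rG L_b\to\rH L_a$, where $a,b\in\{+,-\}$.

We claim that taking the first row, $f\mapsto(f_{++},f_{+-})$, is a bijection
\begin{equation}\label{row}
\Hom(\rG K,\rH K)\longrightarrow\Hom(\rG L_+,\rH L_+)\oplus\Hom(\rG L_-,\rH L_+).
\end{equation}
Let $\pi:\Phi K\to L_+$ be the projection. By \eqref{adj}, it is enough to show that
$g\mapsto\pi\circ\Phi g$ is a bijection $\Hom(Q_j,K)\to\Hom(\Phi Q_j,L_+)$, for all $j$. By
\eqref{typeD}, both spaces are zero for $j\neq k$ and one-dimensional for $j=k$. In the latter
case, a non-zero $g$ is surjective, and then so is $\pi\circ\Phi g$. This proves the claim.

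By \eqref{typeD}, we also have $\Phi\Psi K_1\cong\Phi K_{n-1}\cong L_1$. So Lemma~\ref{univ}
provides an isomorphism $\delta:\Phi\Psi\to\Phi$. The automorphism
$u=\Phi\phi\circ\delta_K^{-1}$ of $L_+\oplus L_-$ is given by two scalars $u_+$ and $u_-$.
Naturality of $\delta$ yields $\Phi(\sigma f)=\rH u\circ\Phi f\circ(\rG u)^{-1}$, that is,
\begin{displaymath}
(\sigma f)_{ab}=u_au_b^{-1}f_{ab}.
\end{displaymath}
If $u_+=u_-$, then $\sigma$ is the identity by \eqref{row}. But $\sigma$ turns a projection of
$\theta_{r'r}K$ onto $Q_{k-1}$ into a projection onto a copy of $Q_{k+1}$. Hence $u_+\neq u_-$.

Consequently, $f$ is fixed if and only if $f_{+-}=0$, and in this case the matrix $\Phi f$ is
diagonal. Thus $\rG\mapsto\rG L_+$, $f\mapsto f_{++}$ is a functor on fixed morphisms. It
commutes with the action and is fully faithful by \eqref{row}. Its extension to the idempotent
completion is a fully faithful morphism $\bD_s\to\bM$, which is dense because $\bM$ is
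transitive.
\end{proof}

\subsection{Proof of Theorem~\ref{main}\eqref{main.2}}\label{s6.5}

By Proposition~\ref{exist}, $\bD_s$ and $\bD_t$ are simple transitive, and their graphs have
branch vertices of different colours. So they are equivalent neither to each other nor to any of
$\bC_e$, $\bC_s$ and $\bC_t$. Let $n\neq12,18,30$. A simple transitive $2$-representation which is
not equivalent to $\bC_e$ has apex $\mathcal{J}$, and its graph has type $A_{n-1}$ or $D_{k+1}$
by Proposition~\ref{ade}. By Propositions~\ref{cell} and \ref{unique}, it is equivalent to
$\bC_s$, $\bC_t$, $\bD_s$ or $\bD_t$.\qed

\begin{thebibliography}{MMMTZ}
\bibitem[El]{El} B.~Elias. The two-color Soergel calculus. Compos. Math. {\bf 152} (2016),
327--398.
\bibitem[EW]{EW} B.~Elias, G.~Williamson. The Hodge theory of Soergel bimodules. Ann. of Math.
(2) {\bf 180} (2014), 1089--1136.
\bibitem[EK]{EK} P.~Etingof, M.~Khovanov. Representations of tensor categories and Dynkin
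diagrams. Internat. Math. Res. Notices {\bf 1995}, 235--247.
\bibitem[GHJ]{GHJ} F.~Goodman, P.~de~la~Harpe, V.~Jones. Coxeter graphs and towers of algebras.
MSRI Publications {\bf 14}, Springer, 1989.
\bibitem[KMMZ]{KMMZ} T.~Kildetoft, M.~Mackaay, V.~Mazorchuk, J.~Zimmermann. Simple transitive
$2$-representations of small quotients of Soergel bimodules. Trans. Amer. Math. Soc. {\bf 371}
(2019), 5551--5590.
\bibitem[KM]{KM} T.~Kildetoft, V.~Mazorchuk. Special modules over positively based algebras.
Doc. Math. {\bf 21} (2016), 1171--1192.
\bibitem[KO]{KO} A.~Kirillov~Jr., V.~Ostrik. On a $q$-analogue of the McKay correspondence and
the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories. Adv. Math.
{\bf 171} (2002), 183--227.
\bibitem[Lu]{Lu} G.~Lusztig. Some examples of square integrable representations of semisimple
$p$-adic groups. Trans. Amer. Math. Soc. {\bf 277} (1983), 623--653.
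\bibitem[MaMa]{MaMa} M.~Mackaay, V.~Mazorchuk. Simple transitive $2$-representations for some
$2$-subcategories of Soergel bimodules. J. Pure Appl. Algebra {\bf 221} (2017), 565--587.
\bibitem[MMMT]{MMMT} M.~Mackaay, V.~Mazorchuk, V.~Miemietz, D.~Tubbenhauer. Simple transitive
$2$-representations via (co)algebra $1$-morphisms. Indiana Univ. Math. J. {\bf 68} (2019), 1--33.
\bibitem[MMMTZ]{MMMTZ} M.~Mackaay, V.~Mazorchuk, V.~Miemietz, D.~Tubbenhauer, X.~Zhang. Simple
transitive $2$-representations of Soergel bimodules for finite Coxeter types. Proc. Lond. Math.
Soc. (3) {\bf 126} (2023), 1585--1655.
\bibitem[MT]{MT} M.~Mackaay, D.~Tubbenhauer. Two-color Soergel calculus and simple transitive
$2$-representations. Canad. J. Math. {\bf 71} (2019), 1523--1566.
\bibitem[MM1]{MM1} V.~Mazorchuk, V.~Miemietz. Cell $2$-representations of finitary
$2$-categories. Compos. Math. {\bf 147} (2011), 1519--1545.
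\bibitem[MM2]{MM2} V.~Mazorchuk, V.~Miemietz. Additive versus abelian $2$-representations of
fiat $2$-categories. Mosc. Math. J. {\bf 14} (2014), 595--615.
\bibitem[MM5]{MM5} V.~Mazorchuk, V.~Miemietz. Transitive $2$-representations of finitary
$2$-categories. Trans. Amer. Math. Soc. {\bf 368} (2016), 7623--7644.
\bibitem[Mi]{Mi} V.~Miemietz. Categorification in representation theory. Preprint
arXiv:2608.19830.
\bibitem[Sm]{Sm} J.~H.~Smith. Some properties of the spectrum of a graph. Combinatorial
structures and their applications, 403--406, Gordon and Breach, 1970.
\bibitem[So]{So} W.~Soergel. Kazhdan-Lusztig-Polynome und unzerlegbare Bimoduln {\"u}ber
Polynomringen. J. Inst. Math. Jussieu {\bf 6} (2007), 501--525.
\bibitem[Zi]{Zi} J.~Zimmermann. Simple transitive $2$-representations of Soergel bimodules in
type $B_2$. J. Pure Appl. Algebra {\bf 221} (2017), 666--690.
\end{thebibliography}

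\end{document}
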